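\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title{Moduli of stable reductive pairs: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wX}{\widetilde X}
\newcommand{\oA}{\overline A}
\newcommand{\oO}{\overline O}
\newcommand{\oR}{\overline R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
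\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Alexeev and Brion \cite{AB2} proved that stable reductive pairs with a
given multiplicity--free support have a coarse moduli space, which is a
projective scheme, and that the same holds for conjugation--invariant
pairs. The aim of this note is to give a short proof of their theorem
in its full generality (Theorem~\ref{thm:main}).

The theorem extends the toric case of \cite{Ale}. Its original proof
starts from the classification of the varieties in \cite{AB1}. The
moduli space is glued from finite quotients of subschemes of invariant
Hilbert schemes, whose existence rests on the work of Haiman and
Sturmfels \cite{HS}. Properness is obtained by describing all
one--parameter degenerations, and projectivity by mapping to a Chow
variety. In \cite{AB4} the theorem was extended to spherical varieties
along similar lines. There the classification is replaced by a
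finiteness theorem, which depends on a vanishing theorem of Knop. The
branchvarieties of Alexeev and Knutson \cite{AK} are more general
still, but their construction yields a proper algebraic space and
leaves projectivity aside.

Our proof uses no classification, Hilbert scheme, Chow variety or
valuative criterion. The section rings of the pairs all have the same
underlying representation, and they are all finite over one symmetric
algebra $P$. A smooth fan, depending only on $P$, fixes their highest
weight vectors up to the action of a torus. The structure constants of
the multiplication are then coordinates on the space of pairs. The main
point (Theorem~\ref{thm:finite}) is that \emph{these constants are
integral over the values of the highest weight vectors of $P$ along the
rays of the fan}. Dividing by the torus, we obtain the moduli space as
a scheme finite over an explicit projective variety. Existence,
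properness and projectivity are thus proved together. The finite
morphism is defined on the moduli space with its nilpotents. So we do
not have to infer projectivity from that of the reduced subscheme, as
the arXiv version of \cite{AB2} does; for general proper schemes that
inference fails \cite[Ex.~III.5.9]{Har}.

Several ideas are borrowed. The passage from pairs to algebras comes
from \cite{Ale,AB2}, and the replacement of the divisor by a finite map
to a projective space from \cite{AB2,AB4}. Schemes of equivariant
multiplication laws are studied in \cite{AB3}, where they are shown to
be of finite type by means of the invariant Hilbert scheme. Integral
closure is used to construct one--parameter limits in \cite{AB4,AK}.
Our fan refines the chamber complex of \cite{BS,KSZ}, and
Lemma~\ref{lem:fan} is a standard property of that complex; a close
relative is \cite[Prop.~4.7]{ELMNP}. For torus actions, the map to a
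product of GIT quotients has precedents in \cite{KSZ,HS}, and
Chuvashova and Pechenkin \cite{CP} present the stack of affine stable
toric varieties as a torus quotient of an open subscheme of a toric
Hilbert scheme. What we add is the direct proof of finite type and of
integrality, in Lemma~\ref{lem:finite-type} and
Theorem~\ref{thm:finite}.

The note is organized as follows. Section~\ref{sec:def} contains the
definitions and the classical results that we quote.
Sections~\ref{sec:var} and~\ref{sec:pairs} translate the moduli problem
into algebra. Their results are known from \cite{AB1,AB2,AB4}, and we
prove them in order to be independent of those papers. The construction
occupies Section~\ref{sec:moduli}, and the last section indicates its
scope.

\section{Main definitions}\label{sec:def}

The field $k$ is algebraically closed of characteristic zero, and base
schemes are separated and locally Noetherian over $k$. Let $G$ be a
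connected reductive group, $B^+$ and $B^-$ opposite Borel subgroups,
and $T=B^+\cap B^-$. The next two definitions are those of \cite{AB2}.

\begin{definition}\label{def:pair}
A \emph{stable reductive pair} $(X,D)$ is given by a connected
projective $G\times G$--scheme $X$, an ample effective Cartier divisor
$D$, and a linearization of $L=\cO_X(D)$, such that:
\begin{enumerate}
\item $X$ is reduced and seminormal;
\item all stabilizers are connected;
\item the number of orbits is finite;
\item every orbit $O$ has a point $x$ such that $(B^-\times B^+)x$ is
dense in $O$, and $\diag T$ fixes $x$ and acts trivially on the fiber
$L_x$;
\item no orbit lies in $D$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{family} of pairs over $S$ is a flat proper morphism
$\pi:X\to S$, with an action of $G\times G$ over $S$, a relatively
ample effective Cartier divisor $D$ and a linearization of
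$L=\cO_X(D)$, whose geometric fibers are stable reductive pairs. It is
\emph{conjugation--invariant} if $\diag G$ fixes the canonical section
$s$ of $L$.
\end{definition}

The ring $R(X,L)=\bigoplus_{n\ge0}H^0(X,L^n)$ carries an action of
$$H=\bG_m\times G\times G,$$
in which the first factor records the degree. Let
$B=\bG_m\times B^-\times B^+$, with unipotent radical $U$ and character
group $\Lambda$. For dominant $\lambda\in\Lambda$, let $E_\lambda$ be
the simple $H$--module of highest weight $\lambda$, and fix a highest
weight vector $e_\lambda$. We call $\lambda$ \emph{diagonal} if it is
trivial on $\diag T$. Then $E_\lambda$ is the space of endomorphisms of
a simple $G$--module.

Every rational $H$--module is a direct sum
$W=\bigoplus_\lambda W^U_\lambda\otimes E_\lambda$, where $W^U_\lambda$
is the space of $B$--eigenvectors of weight $\lambda$. Its \emph{weight
set} is $\{\lambda\mid W^U_\lambda\ne0\}$, and it is
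\emph{multiplicity--free} if all $W^U_\lambda$ have dimension at most
one. A subset $\Gamma\subseteq\Lambda$ is \emph{saturated} if
$\lambda\in\Gamma\Leftrightarrow n\lambda\in\Gamma$ for all
$\lambda\in\Lambda$ and $n\ge1$.

\begin{definition}
Let $\cM_\Gamma(S)$ be the set of isomorphism classes of families over
$S$ such that, for every geometric fiber, $R(X,L)$ is
multiplicity--free with weight set $\Gamma$. Let
$\cM^{\rm ci}_\Gamma\subseteq\cM_\Gamma$ be the subfunctor of
conjugation--invariant families.
\end{definition}

In the language of \cite{AB2}, $\Gamma$ is the set of dominant lattice
points in the cone over the support. To fix $\Gamma$ is therefore to
fix a multiplicity--free support.

Besides textbook material, we use four classical results.
\begin{enumerate}
\item[(A)] If an $H$--algebra $R$ is finitely generated, then so is
$R^U$ \cite[\S9]{Gro}.
\item[(B)] An irreducible affine $H$--variety has a multiplicity--free
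coordinate ring if and only if it has a dense $B$--orbit
\cite[Thm.~11.1]{Gro}.
\item[(C)] A reduced ring is seminormal if and only if, whenever
$g^3=h^2$, it contains an element $r$ with $r^2=g$ and $r^3=h$. In any
reduced ring there is at most one such $r$ \cite{Swan}.
\item[(D)] Let a connected reductive group act on a normal projective
variety with a dense Borel orbit. Then ample invertible sheaves have no
higher cohomology \cite{BI}, \cite[\S31]{Tim}.
\end{enumerate}
We also need a well--known consequence of the transfer principle.

\begin{lemma}\label{lem:integral}
Let $R'\subseteq R$ be commutative $k$--algebras with compatible
rational $H$--actions. If $f\in R^U_\lambda$ is integral over $R'$,
then it satisfies an equation
$$f^n+a_1f^{n-1}+\dots+a_n=0,\qquad a_i\in(R')^U_{i\lambda}.$$
In particular, if $f$ is not nilpotent, then $(R')^U_{i\lambda}\ne0$
for some $i\ge1$.
\end{lemma}

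\begin{proof}
All translates of $f$ are integral over $R'$. Hence the map
$h\mapsto hf$, an $H$--invariant element of $R\otimes k[H/U]$, is
integral over $R'\otimes k[H/U]$. Applying the Reynolds operator to a
monic equation makes its coefficients $H$--invariant. Evaluation at
$h=1$ then gives a monic equation for $f$ over $(R')^U$. Take its
component of weight $n\lambda$.
\end{proof}

\section{Polarized stable reductive varieties}\label{sec:var}

In this section $k$ may be replaced by any algebraically closed
extension. Let $R=\bigoplus_{n\ge0}R_n$ be a reduced, finitely
generated, multiplicity--free $H$--algebra with weight set $\Gamma$.
Assume that $R_0=k$ and that $R$ is finite over $k[R_1]$. Put
$\wX=\Spec R$, $X=\Proj R$ and $L=\cO(1)$. Every multiplicity--free
pair is of this form with $R=R(X,L)$, because $L$ is globally generated
by condition (5) of Definition~\ref{def:pair}.

The map $\wX\setminus\{0\}\to X$ is the principal $\bG_m$--bundle of
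$L^{-1}$. So the $H$--orbits in $\wX\setminus\{0\}$ correspond to the
orbits in $X$, with isomorphic stabilizers. Condition (4) says that
each of them contains a dense $B$--orbit with a point fixed by
$T'=\diag T$.

\subsection{Weight sets}

\begin{lemma}\label{lem:saturated}
If $R=R(X,L)$ for a stable reductive pair, then $\Gamma$ is saturated
and consists of diagonal weights.
\end{lemma}

\begin{proof}
Let $0\ne f\in R^U_\mu$ with $\mu\ne0$. As $R$ is reduced, all positive
multiples of $\mu$ lie in $\Gamma$. Let $O\subset\wX$ be an orbit of
minimal dimension on which $f$ is not identically zero. Choose
$x\in O$, fixed by $T'$, with $Bx$ dense in $O$. Then $f(x)\ne0$, so
$\mu$ is trivial on the stabilizer $B_x\supseteq T'$. Thus $\mu$ is
diagonal.

The group $B_x$ is connected. Indeed, $T'$ is a maximal torus of its
connected normal subgroup $T'U_x=B_x\cap T'U$. By conjugacy of maximal
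tori, $B_x$ is generated by $U_x$ and the normalizer of $T'$ in $B_x$.
This normalizer centralizes $T'$, since $B/U$ is commutative. The
centralizer of $T'$ in $H$ is $\bG_m\times T\times T\subseteq B$, so
the normalizer in question is the centralizer of the torus $T'$ in the
connected group $H_x$. It is therefore connected.

Now let $\mu=n\lambda$ with $\lambda\in\Lambda$. Then $\lambda$ is
trivial on $B_x$, so there is a $B$--eigenfunction $w$ of weight
$\lambda$ on $Bx$ with $w^n=f$. Since $f$ vanishes on
$\oO\setminus O$, the ring $k[\oO][1/f]$ is normal and contains $w$.
Hence $n\lambda$ and $(mn+1)\lambda$ lie in the weight set of the
domain $k[\oO]$ for large $m$. It follows that $a\lambda\in\Gamma$ for
all large $a$.

Suppose that $\lambda\notin\Gamma$, and let $a$ be maximal with
$a\lambda\notin\Gamma$. Choose nonzero $g\in R^U_{2a\lambda}$ and
$h\in R^U_{3a\lambda}$. As $R$ is reduced and multiplicity--free, we
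may scale them so that $g^3=h^2$. By (C), locally on $X$ there is a
unique $r$ with $r^2=g$ and $r^3=h$. By uniqueness these sections glue
to a nonzero element of $R^U_{a\lambda}$, a contradiction.
\end{proof}

\subsection{The converse, and cohomology groups}

The arguments for the next lemma are adapted from \cite[\S2]{AB1} and
\cite[\S2]{AB2}.

\begin{lemma}\label{lem:converse}
Suppose that $\Gamma$ is saturated and consists of diagonal weights.
Then $(X,L)$ satisfies conditions {\rm(1)--(4)}, and
$$H^0(X,L^n)=R_n,\qquad H^i(X,L^n)=0\qquad(i,n>0).$$
Whether $X$ is connected depends only on $\Gamma$.
\end{lemma}

\begin{proof}
An $H$--algebra is reduced if and only if it has no nonzero nilpotent
$B$--eigenvector. So an invariant ideal $J\subseteq R$ is radical if
and only if the weight set of $R/J$ is saturated. The weight set of
$R/(J+J')$ is the intersection of those of $R/J$ and $R/J'$. Therefore
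closed invariant subvarieties of $\wX$ have saturated weight sets, and
their scheme--theoretic intersections are reduced.

Let $Y$ be an irreducible one. By (B) it has a dense orbit $Bx$, which
gives (3) by induction on the dimension. Let $Y'$ be the normalization
of $Y$ in the function field of $H/H_x^0$. By (B) again, $k[Y']$ is
multiplicity--free. By Lemma~\ref{lem:integral} and saturation, it has
the same weight set as $k[Y]$. So $Y'=Y$, that is, $Y$ is normal and
$H_x$ is connected. This gives (2).

A character of $B$ trivial on $B_x$ is the weight of a rational
eigenfunction on $Y$. This function is a ratio of two regular
eigenfunctions, so the character is diagonal. Hence
$T'\subseteq B_xU$, and $B_x$ contains a maximal torus of $T'U$. Such a
torus is $U$--conjugate to $T'$, which gives (4).

We prove (1) and the formulas by Noetherian induction, the empty case
being trivial. If $X$ is irreducible, then $R$ is normal. So $X$ is
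normal, $R$ equals its finite birational extension $R(X,L)$, and (D)
applies. Otherwise write $X=X'\cup X''$ with smaller closed invariant
subvarieties, given by radical ideals $J',J''$. We have an exact
sequence
$$0\to R\to R/J'\oplus R/J''\to R/(J'+J'')\to0,$$
and the induction hypothesis applies to all three quotients. The
formulas follow from the long exact cohomology sequence of the
associated sheaves. Criterion (C) passes from $X'$ and $X''$ to $X$,
since the two local solutions $r$ agree on the reduced scheme
$X'\cap X''$.

Finally, let $Q\subset\Lambda_\bR$ be the closure of
$\{\lambda/\deg\lambda\mid0\ne\lambda\in\Gamma\}$. It is the union of
the analogous sets $Q_i$ for the irreducible components $X_i$, and
these are rational polytopes by (A). Now $X_i$ meets $X_j$ if and only
if their weight sets share a nonzero element, that is, if and only if
$Q_i$ meets $Q_j$. So $X$ is connected exactly when $Q$ is.
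\end{proof}

\section{Pairs}\label{sec:pairs}

From now on, $\Gamma$ is the weight set of some multiplicity--free pair
over some algebraically closed extension of $k$. For any other $\Gamma$
the moduli space is empty.

Let $\Gamma_1$ be the finite set of elements of degree one in $\Gamma$.
For the functors $\cM_\Gamma$ and $\cM_\Gamma^{\rm ci}$ respectively,
put
$$V=\bigoplus_{\lambda\in\Gamma_1}E_\lambda\otimes E_\lambda^*
\qquad\text{and}\qquad V=\bigoplus_{\lambda\in\Gamma_1}E_\lambda,$$
where $H$ acts trivially on the factors $E_\lambda^*$. In both cases
the summands are spaces of endomorphisms. Let $\xi\in V$ be the sum of
their identity elements. If the weight set of $W$ lies in $\Gamma_1$,
then by Schur's lemma evaluation at $\xi$ identifies $\Hom^H(V,W)$ with
$W$, respectively with $W^{\diag G}$. In particular, $\xi$ generates
the $H$--module $V$. We put $P=\Sym V$ and treat the two cases
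together.

\begin{definition}
A \emph{$\Gamma$--algebra} over $S$ is a commutative $\cO_S$--algebra
with $H$--action
$$R=\bigoplus_{\lambda\in\Gamma}F_\lambda\otimes E_\lambda,$$
together with a finite equivariant homomorphism
$\phi:\cO_S\otimes P\to R$, such that the sheaves
$F_\lambda=R^U_\lambda$ are invertible and the geometric fibers of $R$
are reduced.
\end{definition}

\begin{theorem}\label{thm:dictionary}
In a family of multiplicity--free pairs the weight set is locally
constant. The functor $\cM_\Gamma$, respectively $\cM^{\rm ci}_\Gamma$,
is isomorphic to the functor of isomorphism classes of
$\Gamma$--algebras.
\end{theorem}

\begin{proof}
Given a family, put $R=\cO_S\oplus\bigoplus_{n>0}\pi_*L^n$. By
Lemmas~\ref{lem:saturated} and~\ref{lem:converse}, the higher
cohomology of $L^n$ vanishes on the fibers. So $\pi_*L^n$ is locally
free and commutes with base change \cite[Thm.~III.12.11]{Har}. The same
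then holds for its summands $R^U_\lambda$, which proves the first
assertion. If the weight set is $\Gamma$, define $\phi$ by
$\phi(\xi)=s$. Then $\phi(V)$ is spanned by the translates of $s$, and
condition (5) says that it generates $L$. The resulting morphism
$X\to\Proj P\times S$ is finite since $L$ is ample. Hence $\phi$ is
finite, $R$ is a $\Gamma$--algebra, and $(X,L)=(\Proj R,\cO(1))$.

Conversely, let $R$ be a $\Gamma$--algebra. Then $X=\Proj R$ is flat
over $S$ and finite over $\Proj P\times S$, and $\phi(V)$ generates
$L=\cO(1)$. By Lemma~\ref{lem:converse}, the geometric fibers are
connected and satisfy (1)--(4). The section $s=\phi(\xi)$ vanishes on
no orbit. So it is a nonzerodivisor on every fiber, and defines a
relative Cartier divisor satisfying (5). Finally, for $n>0$ the map
$R_n\to\pi_*L^n$ of locally free sheaves is bijective on fibers, by the
same lemma. Thus the two constructions are mutually inverse.
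\end{proof}

\section{Moduli of stable reductive pairs}\label{sec:moduli}

\subsection{A fan common to all pairs}

By (A), the algebra $P^U$ is generated by $B$--eigenvectors
$y_1,\dots,y_r$, whose weights $\nu_1,\dots,\nu_r$ have positive
degree. A \emph{monomial} will mean a monomial in the $y_j$. For a
rational polyhedral cone $\sigma\subseteq\Lambda_\bR$ put
$P^U_\sigma=\bigoplus_{\lambda\in\sigma}P^U_\lambda$. This algebra is
finitely generated, by Gordan's lemma applied to the exponents of its
monomials. Recall that a fan is \emph{smooth} if each of its cones is
spanned by a part of a basis of $\Lambda$. We call these vectors the
generators of the cone.

\begin{lemma}\label{lem:fan}
There is a complete smooth fan $\Sigma_0$ in $\Lambda_\bR$ with the
following property. Let $v_1,\dots,v_p$ be the generators of one of its
cones, and let $u$ be a monomial of weight $\lambda=\sum n_iv_i$ with
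all $n_i>0$. Then
$$u^N=u_1\cdots u_p$$
for some $N\ge1$ and some monomials $u_i$ of weight $Nn_iv_i$.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,r\}$, the cone $\sigma_J$ spanned by
$(\nu_j)_{j\in J}$ is defined by finitely many rational inequalities
$\ell\ge0$. Every fan has a smooth refinement \cite[\S2.6]{Ful}, so we
can choose $\Sigma_0$ such that none of these forms $\ell$ changes sign
on any of its cones. If $\sigma_J$ meets the relative interior of a
cone of $\Sigma_0$, it then contains that cone.

Let $\Pi(\mu)=\{a\in\bQ^r_{\ge0}\mid\sum a_j\nu_j=\mu\}$, the set of
rational points of a polytope. We claim that
$\Pi(\lambda)\subseteq\sum n_i\Pi(v_i)$. By convexity it suffices to
consider a vertex $a$ of $\Pi(\lambda)$. Its support $J$ indexes
linearly independent vectors $\nu_j$. As $\sigma_J$ contains $\lambda$,
it contains every $v_i$, so there are $a^{(i)}\in\Pi(v_i)$ supported in
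$J$. Linear independence gives $a=\sum n_ia^{(i)}$, as claimed. Now
apply the claim to the exponent of $u$, and clear denominators.
\end{proof}

Let $\Sigma$ be the fan of those cones of $\Sigma_0$ whose lattice
points all lie in $\Gamma$, and let $I$ be the finite set of their
generators.

\begin{lemma}\label{lem:frame}
Every $\lambda\in\Gamma$ lies in a cone of $\Sigma$. If
$\lambda=\sum n_iv_i$ in terms of the generators of such a cone, then
in every $\Gamma$--algebra the multiplication
$\bigotimes F_{v_i}^{\otimes n_i}\to F_\lambda$ is an isomorphism.
\end{lemma}

\begin{proof}
We may work with a $\Gamma$--algebra over an algebraically closed
field. Let $\sigma\in\Sigma_0$ contain $\lambda$ in its relative
interior, and let $v_1,\dots,v_p$ be its generators. By
Lemma~\ref{lem:integral}, $\phi(u)\ne0$ for some monomial $u$ whose
weight is a positive multiple of $\lambda$. By Lemma~\ref{lem:fan} and
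reducedness, $\phi(u_1)\cdots\phi(u_p)\ne0$. Hence $v_i\in\Gamma$ by
saturation, and $\phi(u_i)$ is proportional to a positive power of a
generator $f_i$ of $F_{v_i}$. So $f_1\cdots f_p\ne0$. By reducedness
again, no product of powers of the $f_i$ vanishes. The weights of these
products are all the lattice points of $\sigma$.
\end{proof}

\subsection{Construction of the scheme of multiplication laws}

Put $E=\bigoplus_{\lambda\in\Gamma}E_\lambda$. A \emph{frame} of a
$\Gamma$--algebra $R$ is a choice of generators $f_v$ of the sheaves
$F_v$, $v\in I$. Frames exist Zariski locally, and two frames differ by
a unique point of the torus $\bT=\bG_m^I$. By Lemma~\ref{lem:frame}, a
frame provides a generator $\prod f_{v_i}^{n_i}$ of every $F_\lambda$.
Sending it to $e_\lambda$ identifies $R$ with $\cO_S\otimes E$ in such
a way that
\begin{equation}\label{eq:law}
e_0=1,\qquad e_\lambda e_\mu=e_{\lambda+\mu}\quad
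\text{if $\lambda,\mu$ lie in a common cone of $\Sigma$.}\tag{$*$}
\end{equation}

For a $k$--algebra $A$, let $Z(A)$ be the set of the following data: an
equivariant, commutative and associative $A$--algebra structure on
$A\otimes E$ satisfying \eqref{eq:law}, and an equivariant map
$\phi:V\to A\otimes E$. Such data are given by their coordinates in
bases of the finite--dimensional spaces
$\Hom^H(E_\lambda\otimes E_\mu,E)$ and $\Hom^H(V,E)$. We call these
coordinates the \emph{structure constants}. The conditions on them are
polynomial equations, so $Z$ is an affine scheme, whose ring they
generate. A $k$--subalgebra $A_1\subseteq A$ contains all structure
constants as soon as $A_1\otimes E$ contains $\phi(V)$ and $E\cdot E$.

By \eqref{eq:law}, no $e_\lambda$ is nilpotent in a geometric fiber, so
these fibers are automatically reduced. Thus framed $\Gamma$--algebras
over $S$, up to isomorphism, are exactly the $S$--points of $Z$ for
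which $\cO_S\otimes P\to\cO_S\otimes E$ is finite.

\begin{lemma}\label{lem:finite-type}
The scheme $Z$ is of finite type over $k$.
\end{lemma}

\begin{proof}
Let $A=k[Z]$ and $\widehat P=\Sym(V\oplus\bigoplus_{v\in I}E_v)$. The
inclusions $E_v\subseteq E$ extend $\phi$ to a homomorphism of
$k$--algebras $\phi:\widehat P\to A\otimes E$. Its image is
$H$--stable and contains every $e_\lambda$, hence contains $E$. For
$\lambda\in\Gamma$ and $u\in\widehat P^U_\lambda$, define $c(u)\in A$
by
$$\phi(u)=c(u)\,e_\lambda.$$
By \eqref{eq:law}, $c$ defines an algebra homomorphism
$\widehat P^U_\sigma\to A$ for each $\sigma\in\Sigma$. Like
$P^U_\sigma$, the algebras $\widehat P^U_\sigma$ are finitely
generated. So their images generate a finitely generated subalgebra
$A_1\subseteq A$. The $H$--module $A_1\otimes E$ contains
$\phi(\widehat P^U)$, hence the ring $\phi(\widehat P)$, hence
$\phi(V)$ and $E\cdot E$. Therefore $A_1=A$.
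\end{proof}

\subsection{Integrality of the structure constants}

For $v\in I$ consider the finitely generated graded algebra
$$P_{(v)}=\bigoplus_{n\ge0}P^U_{nv}.$$
The homomorphisms $c:P_{(v)}\to k[Z]$ define a morphism
$q:Z\to\prod_{v\in I}\Spec P_{(v)}$. Put
$$C=\prod_{v\in I}\bigl(\Spec P_{(v)}\setminus\{0\}\bigr),\qquad
Z^\circ=q^{-1}(C).$$
The scheme $C$ is covered by affine charts $\Spec A'$, each obtained by
inverting elements $u_v\in P^U_{m_vv}$ with $m_v>0$, one for each
$v\in I$. The preimage of such a chart is $\Spec A$, where $A$ is
obtained from $k[Z]$ by inverting the $c(u_v)$. In the algebra
$R=A\otimes E$ we have
\begin{equation}\label{eq:root}
e_v^{m_v}=c(u_v)^{-1}\phi(u_v).\tag{$**$}
\end{equation}

\begin{theorem}\label{thm:finite}
The scheme $Z^\circ$ represents the functor of framed
$\Gamma$--algebras, and the morphism $q:Z^\circ\to C$ is finite.
\end{theorem}

\begin{proof}
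At a geometric point of $Z$ where $\phi$ is finite,
Lemma~\ref{lem:integral} applied to $e_v$ gives an element of positive
degree of $P_{(v)}$ on which $c$ is nonzero. So the point lies in
$Z^\circ$. Conversely, on a chart, the $A$--algebra $R$ is generated by
finitely many translates of the $e_v$. These are integral over
$A\otimes P$ by \eqref{eq:root}, so $\phi$ is finite. This proves the
first assertion.

For the second, let $\oA\subseteq A$ be the integral closure of the
image of $A'$. By Lemma~\ref{lem:finite-type}, it suffices to prove
$\oA=A$. Let $R'\subseteq R$ be the image of $\oA\otimes P$, and let
$\oR$ be its integral closure in $R$. This is an $H$--stable
subalgebra. We claim that
$$\oR=\oA\otimes E.$$

By \eqref{eq:root}, $\oR$ contains the $e_v$. Hence it contains all
$e_\lambda$, and so $\oA\otimes E$.

For the other inclusion, let $u$ be a monomial of weight
$\lambda\in\Gamma$. Lemma~\ref{lem:fan} and \eqref{eq:law} give
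$c(u)^N=c(u_1)\cdots c(u_p)$, where each $u_i$ lies in some $P_{(v)}$.
So $c(u)\in\oA$. Thus $(R')^U_\lambda\subseteq\oA e_\lambda$ for all
$\lambda\in\Gamma$. Now suppose that $ae_\lambda\in\oR$ with $a\in A$.
By Lemma~\ref{lem:integral} and \eqref{eq:law},
$$(a^n+b_1a^{n-1}+\dots+b_n)\,e_{n\lambda}=0
\qquad\text{for some } b_i\in\oA.$$
Hence $a\in\oA$. As $\oR$ is generated as an $H$--module by its
$B$--eigenvectors, the claim follows.

By the claim, $\oA\otimes E$ is a ring containing $\phi(V)$. So $\oA$
contains all structure constants. It also contains the $c(u_v)^{-1}$,
and therefore equals $A$.
\end{proof}

\subsection{Existence and projectivity of the moduli space}

\begin{theorem}\label{thm:main}
The functors $\cM_\Gamma$ and $\cM^{\rm ci}_\Gamma$ are coarsely
represented by projective $k$--schemes. Consequently,
multiplicity--free stable reductive pairs, as well as the
conjugation--invariant ones, have a coarse moduli space which is a
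disjoint union of projective schemes.
\end{theorem}

\begin{proof}
Let $t\in\bT$ act on $Z^\circ$ by replacing a frame $(f_v)$ with
$(t_v^{-1}f_v)$. This multiplies $c(u)$ by $t_v^n$ for
$u\in P^U_{nv}$. Hence $q$ is equivariant for the action on $C$ given
by the gradings. Consider the projective variety
$$Y=\prod_{v\in I}\Proj P_{(v)}.$$
It is covered by the open sets $\Spec(A')^\bT$, whose preimages in
$Z^\circ$ are the charts $\Spec A$. So $p:Z^\circ\to Y$ is affine, and
we define
$$M=\Spec_Y(p_*\cO_{Z^\circ})^\bT.$$
Each $A^\bT$ is finitely generated. It is integral over $(A')^\bT$, as
one sees by taking the invariant part of a monic equation over $A'$.
Thus $M$ is finite over $Y$, and hence projective.

On a chart, a stabilizer in $\bT$ satisfies $t_v^{m_v}=1$ for all $v$.
So all geometric orbits have the same dimension and are closed. Recall
that the spectrum of the invariants of a reductive group acting on an
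affine scheme of finite type is a universal categorical quotient, and a
geometric one if the orbits are closed
\cite[Thm.~1.1, Ampl.~1.3]{MFK}. Hence $Z^\circ\to M$ is a categorical
and geometric quotient.

By Theorem~\ref{thm:dictionary}, a family over $S$ is a
$\Gamma$--algebra. Its local frames give local morphisms from $S$ to
$Z^\circ$, unique up to $\bT$, and so a natural morphism $S\to M$. Over
an algebraically closed field $K$, isomorphism classes of pairs are the
$\bT(K)$--orbits in $Z^\circ(K)$, that is, the points of $M(K)$.
Finally, a morphism from the moduli functor to a scheme $M'$ is
determined by its value $Z^\circ\to M'$ on the universal algebra,
because frames exist locally. This value is $\bT$--invariant, so it
factors uniquely through $M$. Therefore $M$ is a coarse moduli space.
The last assertion follows because the weight set is locally constant.
\end{proof}

\begin{remark}
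The proof gives an explicit polarization. For sufficiently divisible
$N$, the sheaf $\cO_Y(N,\dots,N)$ pulls back to an ample invertible
sheaf on $M$, and to $\bigotimes_{v\in I}F_v^{\otimes N}$ on the base
of any family.
\end{remark}

\begin{remark}
For an example, let $G=\bG_m$ with support the segment $[0,2]$. Then
$P=k[x_0,x_1,x_2]$, and we may take for $I$ the weights $v_0,v_1,v_2$
of the variables. A point of $Z$ is a law
$e_{v_0}e_{v_2}=t\,e_{v_1}^2$ together with $\phi(x_i)=s_ie_{v_i}$. The
three algebras $P_{(v)}$ are $k[x_0]$, $k[x_1,x_0x_2]$ and $k[x_2]$,
and
$$q(t,s_0,s_1,s_2)=(s_0;\ s_1,\,ts_0s_2;\ s_2).$$
So $Z^\circ\simeq C$ and $M\simeq\bP^1$, with coordinates
$[s_1^2:ts_0s_2]$. The point $t=0$ is the conic broken into two lines.
\end{remark}

\section{Generalizations}

The construction of the moduli space of $\Gamma$--algebras in
Section~\ref{sec:moduli} uses neither that the weights are diagonal nor
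the special form of $H$ and $V$. It applies without change to
$H=\bG_m\times G'$ with $G'$ connected reductive, to any
finite--dimensional $G'$--module $V$ placed in degree one, and to any
saturated weight set $\Gamma$. Algebras of this kind are the section
rings of stable spherical varieties over a projective space, the
subject of \cite{AB4}.

\end{document}
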